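\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\snr}{\mathsf{SNR}}
\newcommand{\inr}{\mathsf{INR}}

\begin{document}
\title{Algebraic Units and Capacity of Fading Cellular Networks with Strong Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Shannon capacity region of fading interference networks with any number of cells. The phases are independent and uniform, and the magnitudes have an arbitrary joint law, which includes Rayleigh fading. For single-antenna interference channels and cellular uplinks with strong interference, we determine the whole region up to a gap that does not depend on the number of cells and vanishes as the cross links grow relative to the direct links. For the interference channel, the region is $R_j\le\E\ln(1+|h_{jj}|^2)$ and $R_i+R_j\le\E\ln|h_{ji}|^2$. Thus the constraints imposed by the interferers one at a time are the only ones that matter. With very strong interference we obtain the exact region, also with multiple antennas, above a threshold that does not depend on the number of cells. We also give a finite-SNR form of the decomposition bound $MN/(M+KN)$.

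To align the interference, we group the time slots so that every cross gain runs through the conjugates of an algebraic integer. Dirichlet's unit theorem shows that this is possible under one condition per link, on its mean logarithmic strength. All interferers then fall on one lattice, and no rate is lost to guard spaces or denominators.
\end{abstract}

\section{Introduction}
Interference alignment (IA) allows the throughput of a wireless network to grow linearly with the number of cells \cite{CJ}. Most of what is known about it concerns the degrees of freedom (DoF). For the multi-input-multi-output (MIMO) network with $G$ cells, $K$ users per cell, $M$ antennas per base station (BS) and $N$ antennas per user, Liu and Yang \cite{LY} studied the decomposition bound
\[
d^{\mathrm{Decom}}=MN/(M+KN),
\]
which extends a bound for the interference channel (IC) \cite{GJ} and is achievable for every $G$. A DoF result leaves an error of order $o(\log\snr)$, where $\snr$ is the signal-to-noise ratio. This error may be unbounded and may depend on $G$.

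With two users, the capacity itself is known when the cross links are strong. Carleial \cite{Car} showed that very strong interference does no harm. Sato \cite{Sato} and Han and Kobayashi \cite{HK} found the region under strong interference, and fading versions were given in \cite{SSEP}. In these results each receiver decodes both messages.

With more users, decoding every message is wasteful. It gives the interference-free capacity of a fading IC \cite{SVP}, but only when the interference-to-noise ratio $\inr$ is of order $\snr^{G}$. Lattice codes reduce this to $\snr^2$ when all cross gains are equal and constant \cite{SJVJ}. For that channel they also give the sum capacity within a constant outside an outage set \cite{OEN}. For generic constant gains, lattice alignment is known to attain the DoF \cite{MGMK}.

For fading gains, ergodic IA \cite{NGJV} gives each user the rate $\frac12\E\ln(1+2|h_{jj}|^2)$, which was improved in \cite{GeJ} by a better pairing of states. It is optimal under phase fading when enough cross links are as strong as the direct links \cite{Jafar}, and is within about $1.3$ bits per user for identically distributed Rayleigh links \cite{JWG}. Its rate does not increase when the cross links become stronger.

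These results leave three questions for networks whose cross links fade separately.
\begin{enumerate}
\item What is the capacity region under strong interference when there are more than two cells?
\item How strong must the interference be to do no harm at all?
\item What rate does the decomposition bound stand for at finite SNR?
\end{enumerate}

Our contributions are as follows.
\begin{enumerate}
\item For single-antenna nodes and arbitrary link strengths, we give inner and outer polytopes that differ by explicit terms. These terms do not depend on $G$ and vanish as the interference becomes strong.
\item We obtain exact capacity regions for the MIMO-IC and the MIMO interfering multiple access channel (MIMO-IMAC) above thresholds that do not depend on $G$. For the single-antenna Rayleigh IC the threshold is asymptotically that of two users.
\item We show that each user of the Rayleigh MIMO-IMAC achieves the smaller of its isolated-cell rate and $d^{\mathrm{Decom}}(\ln\inr-\gamma)$, where $\gamma$ is Euler's constant.
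\end{enumerate}

Several ingredients are known. A common linear hash for decoding sums goes back to K\"orner and Marton \cite{KM}. Coset codes were applied to the IC in \cite{PSP}, and sorting error events by rank follows \cite{LFPNG}. Lattices over number fields were used for block fading in \cite{KOO} and for compute-and-forward in \cite{LCL}. Grouping slots by their state is the idea of ergodic IA. The main new step is to choose the groups so that the fading process itself becomes multiplication by algebraic integers, with no loss in mean logarithmic gain.

Section \ref{sec:model} gives the model and Section \ref{sec:results} the results. Sections \ref{sec:upper} and \ref{sec:ach} contain the proofs, and the last section concludes.

\emph{Notations:} Rates are in nats per complex channel use. We write $R(T)=\sum_{i\in T}R_i$, $x^+=\max\{x,0\}$ and $\ln^+x=(\ln x)^+$. The submatrix of $H$ with rows $A$ and columns $T$ is $H_{A,T}$, the Hermitian transpose is $H^*$, and $\|H\|$ is the operator norm.

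\section{System Model and Definition}\label{sec:model}
\subsection{System Model}
Cell $j\in\{1,\dots,G\}$ has a set $\cS_j$ of transmit antennas, divided among its users, and a BS with a set $\cA_j$ of receive antennas. Each user has an independent message for its own BS. In slot $t$, antenna $a$ receives
\[
y_a(t)=\sum_i h_{ai}(t)x_i(t)+n_a(t),
\]
where the noises are independent $\mathcal{CN}(0,1)$. The link $(a,i)$ is \emph{direct} if both antennas belong to one cell, and is a \emph{cross link} otherwise. With one user per cell this is an IC.

The matrices $H(t)=(h_{ai}(t))$ are independent and identically distributed (i.i.d.) over time. The phases of the entries are uniform, mutually independent, and independent of the magnitudes. The magnitudes have any joint law with $\E\ln(1+\|H\|)<\infty$. Each cross link is either absent, meaning $h_{ai}\equiv0$, or has a finite \emph{logarithmic strength}
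\[
L_{ai}=\E\ln|h_{ai}|^2 .
\]
Conditions on cross links always refer to those that are present. If $h_{ai}\sim\mathcal{CN}(0,\inr)$, then $L_{ai}=\ln\inr-\gamma$.

All nodes know the gains and may share common randomness. Unless stated otherwise, the power constraint is $\E[|x_i(t)|^2\mid\text{all gains}]\le1$. The capacity region $\mathcal C$ is defined by vanishing average error probability. Our upper bound allows noncausal knowledge of the gains. The scheme of Theorem \ref{thm:ach} needs only the current and past cross gains at the transmitters.

\subsection{Related Notions}
A number field $F$ is \emph{totally complex} if it has no real embedding. Its degree is then $2d$. A \emph{half system} is a set $\{\sigma_1,\dots,\sigma_d\}$ of embeddings into $\mathbb C$ that contains one from each conjugate pair. Let $\cO$ be the ring of integers of $F$. We use the following classical facts \cite{Neu}.

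\begin{property}\label{p:lattice}
The map $\xi\mapsto(\sigma_1\xi,\dots,\sigma_d\xi)$ sends $\cO$ onto a full-rank lattice in $\mathbb C^d$.
\end{property}

\begin{property}[Dirichlet]\label{p:unit}
The vectors $(\ln|\sigma_1u|,\dots,\ln|\sigma_du|)$, where $u$ is a unit of $\cO$, form a full-rank lattice in the hyperplane of $\mathbb R^d$ whose coordinates sum to zero.
\end{property}

\begin{property}\label{p:prime}
For every finite set of nonzero elements of $\cO$, some maximal ideal $\mathfrak p$ contains none of them. The quotient $\cO/\mathfrak p$ is a finite field.
\end{property}

\section{Information Theoretic Capacity Region}\label{sec:results}
\subsection{Rate Bounds}
For $T\subseteq\cS_j$ and $A\subseteq\cA_j$, define
\[
c(T,A)=\E\ln\det(I+H_{A,T}H_{A,T}^*),\qquad c(T,\varnothing)=0 .
\]
When every node has one antenna, we identify $\cA_j$ with $j$, write $c(T)=c(T,\{j\})$, and let $h_i$ be the direct gain of user $i$. For numbers $\delta=(\delta_{ji})$, let $\cR(\delta)$ be the set of nonnegative rate vectors such that, for every $j$,
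\begin{align}
R(T)&\le c(T),&&T\subseteq\cS_j,\label{eq:mac}\\
R(\cS_j)+R_i&\le L_{ji}+\delta_{ji},&&(j,i)\text{ a cross link}.\label{eq:pair}
\end{align}
Each inequality involves at most one interferer. We will use $\cR(0)$ and the choice
\begin{equation}\label{eq:delta}
\delta_{ji}=\E\ln\Big(1+\frac{1+\sum_{k\in\cS_j}|h_k|^2}{|h_{ji}|^2}\Big)
+\E\ln^+\frac{|h_i|^2}{|h_{ji}|^2}.
\end{equation}

\subsection{Capacity Region}
\begin{theorem}[Upper Bound]\label{thm:upper}
With single-antenna nodes, $\mathcal C\subseteq\cR(\delta)$ for $\delta$ in \eqref{eq:delta}.
\end{theorem}

Theorem \ref{thm:upper} is the classical two-user argument \cite{Sato,SSEP}, applied to one cell and one interferer. The main result is the next theorem, which allows any numbers of antennas.

\begin{theorem}[Achievable Rates]\label{thm:ach}
Let each transmit antenna $i$ carry an independent stream of rate $R_i\ge0$. These rates are achievable if there are real numbers $w_a$, one for each receive antenna, such that
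\begin{equation}\label{eq:align}
R_i+w_a\le L_{ai}
\end{equation}
for every cross link $(a,i)$, and
\begin{equation}\label{eq:decode}
R(T)\le c(T,\cA_j\setminus B)+w(B)
\end{equation}
for every $j$, every nonempty $T\subseteq\cS_j$ and every $B\subseteq\cA_j$.
\end{theorem}

The number $w_a$ is the rate that can pass between the points of the interference lattice at antenna $a$.

\begin{corollary}[Strong Interference]\label{cor:strong}
With single-antenna nodes and any numbers of cells and users,
\[
\cR(0)\subseteq\mathcal C\subseteq\cR(\delta).
\]
For independent Rayleigh links with $\E|h_k|^2=\snr_k$ and $\E|h_{ji}|^2=\inr_{ji}$,
\begin{equation}\label{eq:gap}
\delta_{ji}\le\eta_{ji}\big(3+\ln(1+1/\eta_{ji})\big),
\end{equation}
where $\eta_{ji}=(1+\snr_i+\sum_{k\in\cS_j}\snr_k)/\inr_{ji}$.
\end{corollary}

The two polytopes therefore agree in the limit $\max\eta_{ji}\to0$, uniformly in $G$. No symmetry among the links is needed. For example, take the Rayleigh IC with $\inr=\snr^{\alpha}$ on all cross links and $1<\alpha<2$. Its sum capacity per user is
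\[
\tfrac12(\alpha\ln\snr-\gamma)+o(1)\quad\text{as }\snr\to\infty,
\]
uniformly over $G\ge2$.

For multiple antennas, the \emph{symmetric Rayleigh network} has $K$ users per cell, $M$ antennas per BS and $N$ antennas per user. Its gains are independent circular Gaussians, with variance $\snr$ on direct links and variance at least $\inr\ge e^{\gamma}$ on cross links. Let $C(t,m)$ be the value of $c(T,A)$ for $|T|=t$ and $|A|=m$.

\begin{corollary}[Finite-SNR Decomposition Bound]\label{cor:decom}
In the symmetric Rayleigh MIMO-IMAC, all users can simultaneously achieve
\[
\min\big\{C(KN,M)/K,\ d^{\mathrm{Decom}}(\ln\inr-\gamma)\big\}.
\]
In the downlink, if $K$ divides $M$ and $\inr\le\snr$, they can achieve the same expression with $C(M/K,N)$ as its first term.
\end{corollary}

\subsection{Interference-Free Condition}
We call a network \emph{interference-free} if $\mathcal C$ is exactly the product of the capacity regions of its isolated cells.

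\begin{corollary}[Very Strong Interference]\label{cor:exact}
The following hold for every $G$.
\begin{enumerate}
\item[(a)] A single-antenna network is interference-free if $L_{ji}\ge c(\cS_j)+c(\{i\})$ on every cross link. It is interference-free only if the same holds with $L_{ji}+\delta_{ji}$ on the left.
\item[(b)] The symmetric Rayleigh MIMO-IMAC whose users do not know the direct gains is interference-free if
\[
\ln\inr-\gamma\ge C(KN,M)/M+C(N,M)/N .
\]
\item[(c)] Consider the symmetric Rayleigh MIMO-IC with full channel knowledge and a long-term total power constraint, the same for each user. It is interference-free once $\inr$ exceeds a finite threshold that does not depend on $G$. Each user then attains its space-time water-filling capacity.
\end{enumerate}
\end{corollary}

For the single-antenna Rayleigh IC, (a) gives the threshold $\inr=(1+o(1))e^{-\gamma}\snr^2$. Among strong links this is asymptotically necessary even for two users. At $\snr=20$ dB the single-user capacity is $4.08$ nats, and $\inr=38$ dB suffices for any $G$. Decoding all messages would need more than $167$ dB for $G=10$. Table \ref{tab} compares the results.

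\begin{table}[t]
\centering
\caption{Single-antenna results for strong interference}\label{tab}
\begin{tabular}{l|l|l}
\hline
Network & Cross links & Accuracy\\
\hline
Two users \cite{Sato,HK} & $\inr\ge\snr$ & exact\\
Equal constant gains \cite{SJVJ} & $\inr\gtrsim\snr^2$ & exact\\
Equal constant gains \cite{OEN} & outside outage & $O(1)$\\
Fading \cite{SVP} & $\inr\gtrsim\snr^G$ & exact\\
\hline
Fading, Corollary \ref{cor:exact} & $\inr\gtrsim\snr^2$ & exact\\
Fading, Corollary \ref{cor:strong} & $\inr\gg1+\snr$ & $o(1)$\\
\hline
\end{tabular}
\end{table}

\section{Proof of Upper Bound}\label{sec:upper}
If a genie gives BS $j$ the messages of all other cells, a multiple access channel remains, and \eqref{eq:mac} follows.

For \eqref{eq:pair}, let the genie withhold the message of user $i$. Consider a code of length $n$. All entropies below are conditioned on the gains and the common randomness, products are taken slot by slot, and $\mathbf n$ is a standard noise vector. Fano's inequality and the Gaussian entropy bound give
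\begin{align}
nR(\cS_j)\le{}& n\E\ln\Big(1+\sum_{k\in\cS_j}|h_k|^2+|h_{ji}|^2\Big)\nonumber\\
&-I(\mathbf x_i;h_{ji}\mathbf x_i+\mathbf n)+o(n).\label{eq:u1}
\end{align}
Put $g=\max\{|h_i|,|h_{ji}|\}$ in each slot. Removing all other signals from the BS of user $i$ and raising its gain to $g$ can only help. Hence $nR_i\le I(\mathbf x_i;g\mathbf x_i+\mathbf n)+o(n)$. Adding independent noise does not decrease entropy, so $h(\mathbf x_i+\mathbf n/g)\le h(\mathbf x_i+\mathbf n/|h_{ji}|)$. Therefore
\begin{equation}\label{eq:u2}
nR_i\le I(\mathbf x_i;h_{ji}\mathbf x_i+\mathbf n)+n\E\ln\frac{g^2}{|h_{ji}|^2}+o(n).
\end{equation}
The sum of \eqref{eq:u1} and \eqref{eq:u2} gives \eqref{eq:pair}, and Theorem \ref{thm:upper} follows.

\section{Proof of Achievable Rates}\label{sec:ach}
\subsection{Basic Idea and Example}
Consider two real slots and the lattice
\[
\{(a+b\sqrt2,\ a-b\sqrt2):a,b\in\mathbb Z\}.
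\]
Suppose one interferer has the gains $(1,1)$ in these slots and another has the gains $(1+\sqrt2,1-\sqrt2)$. Both map the lattice onto itself, because $1+\sqrt2$ is a unit. Their sum lies on that same lattice, although the second link fades to magnitude $0.41$ in one slot. The strong slot compensates for the weak one, so only the geometric mean of the gains matters.

Lemma \ref{lem:alg} arranges all cross links in this way at once. Since the desired signals are built from the same lattice, a decoding error in a desired signal can be linearly dependent on an error in the interference. Lemma \ref{lem:det} shows that the random direct phases make such errors harmless.

\subsection{Algebraic Model of the Cross Links}
Index the cross links by $e\in\mathcal E$. Each slot is also given a shared uniform random variable, independent of everything else.

\begin{lemma}\label{lem:alg}
Let $b_e<L_e$ for all $e$, and let $\theta>0$. There are finitely many totally complex fields $F$, each with a half system and algebraic integers $\alpha_e\in F$, and there are disjoint events $\Omega_{F,\sigma}$, one for each field and each $\sigma$ in its half system, with the following properties.
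\begin{enumerate}
\item The events are determined by the cross gains and the shared variable. They have equal probabilities, and their union $\Omega$ has probability at least $1-\theta$.
\item On $\Omega_{F,\sigma}$ we have $|h_e-e^{b_e/2}\sigma(\alpha_e)|\le\theta$ for all $e$.
\item For each $F$, the average over $\sigma$ of the law of the direct gains given $\Omega_{F,\sigma}$ is their law given $\Omega$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Put $\ell_e=\ln|h_e|-b_e/2$, so that $\E\ell_e>0$. Choose a bounded box in $\mathbb R^{\mathcal E}$ that contains $\ell$ with probability above $1-\theta/2$ and on which each $\ell_e$ has positive conditional mean. Cut the box into cubes of side $\theta'$. Using the shared variable, cut the event of each cube into pieces of one common small probability and a remainder of smaller probability. Discard the remainders.

Let $d_0$ be the number of pieces, and let $\ell^{(k)}$ be the center of the cube of piece $k$. If $\theta'$ and then the common probability are small enough, the pieces have total probability at least $1-\theta$, and $\sum_k\ell^{(k)}_e>0$ for every $e$.

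Let $F_0$ be generated by a root of the irreducible polynomial $X^{2d_0}+2$. It is totally complex, with a half system $\tau_1,\dots,\tau_{d_0}$. For a positive integer $m$, the vector $(m\ell_e^{(k)})_k$ is a positive multiple of $(1,\dots,1)$ plus a vector with sum zero. Approximate the first part by $n_e\ln2$ with an integer $n_e\ge0$. Approximate the second part by the logarithms of a unit $u_e$, using Property \ref{p:unit}. The errors are bounded independently of $m$. Thus the algebraic integer $a_e=2^{n_e}u_e$ satisfies
\[
\tfrac1m\ln|\tau_k(a_e)|=\ell_e^{(k)}+O(1/m)\quad\text{for all }k .
\]

The algebra
\[
F_0[X_e:e\in\mathcal E]\,/\,(X_e^m-a_e:e\in\mathcal E)
\]
is a finite product of field extensions $F$ of $F_0$, because each $X_e^m-a_e$ is separable. Let $\alpha_e$ be the image of $X_e$ in $F$. It is an algebraic integer. The homomorphisms of the algebra into $\mathbb C$ that extend $\tau_k$ correspond to the $m^{|\mathcal E|}$ choices of an $m$th root of each $\tau_k(a_e)$. Each is an embedding $\sigma$ of exactly one factor $F$. For a given $F$, each $\tau_k$ has $[F:F_0]$ extensions, and together these form a half system of $F$.

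Split piece $k$ according to which $m$th root of $\tau_k(a_e)$ is closest in phase to $h_e$, for each $e$. This gives $m^{|\mathcal E|}$ equally likely events, which we call $\Omega_{F,\sigma}$. The first claim is clear. The second holds for small $\theta'$ and large $m$, because the box is bounded. The third holds because the cross phases are independent of the direct gains and the magnitudes, and each $F$ uses all pieces equally often.
\end{IEEEproof}

\subsection{A Determinant Inequality}
Fix a cell, with antenna sets $\cS$ and $\cA$ and direct matrix $D=H_{\cA,\cS}$. On $\mathbb C^{\cS}\oplus\mathbb C^{\cA}$, put
\[
\Phi_D=\begin{bmatrix}I&0\\D&I\end{bmatrix}.
\]
Let $T\subseteq\cS$, $B\subseteq\cA$, $\bar B=\cA\setminus B$ and $r=|T|+|B|$. Call a matrix $W$ with rows $\cS\cup\cA$ and columns $T\cup B$ \emph{admissible} if its rows $T\cup B$ form the identity and $W_{\cS,B}=0$. For a matrix $J$ with singular values $s_1,\dots,s_r$, define
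\[
f_\Gamma(J)=\sum_{k=1}^r\min\{\ln s_k^2,\Gamma\}.
\]

\begin{lemma}\label{lem:det}
Suppose $D$ has independent uniform phases, independent of its magnitudes, and $\E\ln(1+\|D\|)<\infty$. For every $\epsilon>0$ and all sufficiently large $\Gamma$, every deterministic admissible $W$ satisfies
\[
\E f_\Gamma(\Phi_DW)\ge\E\ln\det(I+D_{\bar B,T}D_{\bar B,T}^*)-\epsilon .
\]
\end{lemma}

\begin{IEEEproof}
We first treat $\Gamma=\infty$ and $\epsilon=0$. Fix $D$, and let $J_\zeta$ be $\Phi_DW$ with the block $D_{\bar B,T}$ multiplied by $\zeta\in\mathbb C$. For $T'\subseteq T$ and $B'\subseteq\bar B$ of equal size, let $p_{T',B'}(\zeta)$ be the minor of $J_\zeta$ on the rows $(T\setminus T')\cup B\cup B'$.

Only the rows in $B'$ depend on $\zeta$, and their coefficient of $\zeta$ is $[D_{B',T}\ \ 0]$. By admissibility, the rows in $B$ have the form $[\,*\ \ I\,]$. So this minor has degree at most $|B'|$, and the coefficient of $\zeta^{|B'|}$ is $\pm\det D_{B',T'}$. The function
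\[
\psi(\omega)=\ln\sum_{T',B'}\big|\omega^{|B'|}p_{T',B'}(1/\omega)\big|^2
\]
is subharmonic, being the logarithm of a sum of squared moduli of polynomials. By the Cauchy--Binet formula,
\[
\psi(0)=\ln\det(I+D_{\bar B,T}D_{\bar B,T}^*),
\]
and $\psi(1/\zeta)\le\ln\det(J_\zeta^*J_\zeta)$ for $|\zeta|=1$. Now average over the unit circle and over $D$. The law of $D$ is invariant under these rotations, so the claim for $\Gamma=\infty$ follows.

For finite $\Gamma$, put $\beta=1+\|D\|$. The singular values of $\Phi_D$ lie in $[1/\beta,\beta]$, and those of $W$ are at least one. If $\|W\|\ge\omega_0\ge1$ and $\Gamma\ge2\ln\omega_0$, then
\[
f_\Gamma(\Phi_DW)\ge2\ln\omega_0-2r\ln\beta .
\]
Fix $\omega_0$ so large that this proves the lemma for all such $W$. If $\|W\|<\omega_0$, then $f_\infty-f_\Gamma\le r(2\ln(\beta\omega_0)-\Gamma)^+$. The mean of this bound tends to zero as $\Gamma\to\infty$.
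\end{IEEEproof}

\subsection{Transceiver Design}
Silence the streams of rate zero and slightly decrease the other rates. We may then assume that \eqref{eq:align} and \eqref{eq:decode} are strict. Fix a small $\epsilon>0$. The remaining parameters are chosen in the order in which they appear.

\subsubsection{Blocks}
Apply Lemma \ref{lem:alg} with $b_{ai}=R_i+w_a$. Take $\theta\le\epsilon$ so small that $\theta^2|\mathcal E|\le\epsilon$ and that conditioning on $\Omega$ lowers each $c(T,A)$ by at most $\epsilon$. We code separately for each field. Fix one field $F$, with ring of integers $\cO$ and a half system of size $d$.

Block $\nu$ consists of the $\nu$th occurrence of $\Omega_{F,\sigma}$ for each $\sigma$. The blocks are i.i.d., and a transmitter can tell causally to which block and which $\sigma$ a slot belongs. Given $\Omega_{F,\sigma}$, the direct phases are still independent and uniform. Choose $\Gamma$ so that Lemma \ref{lem:det} holds for each of these finitely many conditional laws, in every cell and for all $T$ and $B$.

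\subsubsection{Lattices}
Let $\kappa$ be large. View $\cO$ as a lattice in $\mathbb C^d$ by Property \ref{p:lattice}. Choose positive scalars $\lambda_i$ and $\mu_a$ so that $\lambda_i\cO$ and $\mu_a\cO$ have covolumes $v_i^d$ and $v_a^d$, where
\begin{equation}\label{eq:vol}
v_i=\pi e^{1-\kappa-R_i},\qquad v_a=\pi e^{1-\kappa+w_a}.
\end{equation}
Then $e^{b_{ai}/2}\lambda_i=\mu_a$. As $\kappa$ grows, these lattices become fine and their duals become sparse. Take $\kappa$ so large that every product
\[
\Lambda=\prod_{i\in T}\lambda_i\cO\times\prod_{a\in B}\mu_a\cO
\]
has a dual lattice $\Lambda^\vee$ with
\begin{equation}\label{eq:dual}
\sum_{\omega\in\Lambda^\vee}\exp(-\pi^2e^{-\Gamma}|\omega|^2)\le e^{\epsilon}.
\end{equation}

\subsubsection{Inputs}
Take a standard complex Gaussian conditioned on a disc, large enough that its differential entropy is at least $\ln(\pi e)-\epsilon$. The disc depends only on $\epsilon$, and the second moment is less than one. Round a vector of $d$ independent copies to the nearest point $\lambda_i\xi_i$ of $\lambda_i\cO$. In slot $\sigma$, antenna $i$ sends $x_i=\lambda_i\sigma(\xi_i)$.

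For large $\kappa$, the input $x_i$ has mean zero and second moment at most one. The variable $\xi_i$ takes finitely many values. Since a rounding region has volume $v_i^d$, its entropy satisfies
\begin{equation}\label{eq:ent}
\mathsf H(\xi_i)\ge d(\kappa+R_i-\epsilon).
\end{equation}
Draw these variables independently for all antennas and for $n$ blocks.

At antenna $a$, put $s_a=\sum_i\alpha_{ai}\xi_i\in\cO$, where the sum is over its cross links. In slot $\sigma$,
\begin{equation}\label{eq:channel}
y_a=(Dx)_a+\mu_a\sigma(s_a)+z_a .
\end{equation}
Here $x$ is the input of the cell itself, and $z$ is the noise plus the errors from the second claim of Lemma \ref{lem:alg}. Put $g=(x,-z)$. By the choice of $\theta$,
\begin{equation}\label{eq:cov}
\E[gg^*\mid\text{gains, slot labels}]\preceq(1+\epsilon)I .
\end{equation}

\subsubsection{Common Hash}
The differences of possible values of the $\xi_i$ and $s_a$ form a finite subset of $\cO$. Consider all square matrices with entries in this set whose size is at most the total number of antennas. By Property \ref{p:prime}, choose $\mathfrak p$ that contains none of their nonzero determinants, and let $q=|\cO/\mathfrak p|$. None of these choices depends on $n$.

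Let $k=\lceil nd\kappa/\ln q\rceil$, and let $U$ be an independent uniform $k\times n$ matrix over $\cO/\mathfrak p$. Define
\[
Q=\big(U,\ (U\xi_i^n\bmod\mathfrak p)_i\big).
\]
Given $Q$, the sequences $\xi_i^n$ are independent. By \eqref{eq:ent},
\begin{equation}\label{eq:rate}
\mathsf H(\xi_i^n\mid Q)\ge nd(R_i-\epsilon)-\ln q .
\end{equation}
The hash is $\cO$-linear, so $Q$ also determines every $Us_a^n\bmod\mathfrak p$.

\subsubsection{Receiver}
The BS considers all candidates for its own sequences $\xi_i^n$ and for the sums $s_a^n$ that have possible entries and the correct hashes. A candidate determines a vector $g'=(x',-z')$ in each slot through \eqref{eq:channel}. The BS selects a candidate that minimizes $\sum|g'|^2$ over the $nd$ slots. Only the desired sequences need to be correct.

\subsection{Transceiver Feasibility}
We show that the error probability of this receiver tends to zero as $n\to\infty$.

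For a candidate with a wrong desired sequence, let $\Delta_\nu\in\cO^{\cS\cup\cA}$ be its difference from the truth in block $\nu$. Let $\mathcal V$ be the span of $\Delta_1,\dots,\Delta_n$ over $F$, and let $r=\dim\mathcal V$. The $\Delta_\nu$ come from a fixed finite set, so the number of possible spaces $\mathcal V$ is bounded independently of $n$. It suffices to treat one of them.

\subsubsection{Collision Probability}
The matrix with rows $\Delta_\nu$ has a nonzero minor of size $r$, and this minor remains nonzero modulo $\mathfrak p$. The matrix $U$ is independent of the inputs, gains and noises. Given these, the candidate has the correct hashes with probability at most
\begin{equation}\label{eq:collision}
q^{-kr}\le e^{-ndr\kappa}.
\end{equation}

\subsubsection{Coordinates}
Regard the coordinates as linear forms on $\mathcal V$. Choose a maximal independent set $T$ among those in $\cS$, and extend it to a basis with a set $B\subseteq\cA$. The set $T$ is nonempty. Each $\Delta_\nu$ is determined by its coordinates in $T\cup B$. After scaling by $\lambda_i$ and $\mu_a$, these give a point $u_\nu=(u_{\nu\sigma})_\sigma$ of the lattice $\Lambda\subset\mathbb C^{rd}$.

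In slot $\sigma$, the whole scaled difference is $W_\sigma u_{\nu\sigma}$ for a deterministic matrix $W_\sigma$. This matrix is admissible, because the forms in $\cS$ are combinations of those in $T$. By \eqref{eq:channel},
\[
g'=g+Ju,\qquad J=\Phi_DW_\sigma,
\]
where we omit the slot indices. Write the orthogonal projection of $g$ onto the range of $J$ as $Ju^0$. The candidate can be selected only if $\sum|g'|^2\le\sum|g|^2$, that is,
\begin{equation}\label{eq:ball}
\sum|J(u+u^0)|^2\le\sum|Ju^0|^2 .
\end{equation}

\subsubsection{Number of Candidates}
The range of $J$ has dimension $r$ and depends only on $D$ and $\sigma$. Apply the law of large numbers over the blocks. With probability tending to one,
\begin{align}
\sum|Ju^0|^2&\le ndr(1+2\epsilon),\label{eq:l1}\\
\sum f_\Gamma(J)&\ge nd\big(c(T,\bar B)-3\epsilon\big).\label{eq:l2}
\end{align}
Here \eqref{eq:l1} uses \eqref{eq:cov}. Inequality \eqref{eq:l2} uses Lemma \ref{lem:det}, the third claim of Lemma \ref{lem:alg} and the choice of $\theta$.

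For one block, form the block diagonal matrix of the $d$ matrices $J^*J$, and let $\Sigma$ be obtained by capping its eigenvalues at $e^{\Gamma}$. Poisson summation and \eqref{eq:dual} give, for every shift $u^0$,
\[
\sum_{u\in\Lambda}e^{-(u+u^0)^*\Sigma(u+u^0)}
\le\frac{e^{\epsilon}\pi^{rd}}{\operatorname{covol}(\Lambda)\det\Sigma}.
\]
Moreover, $\ln\det\Sigma$ is the sum of $f_\Gamma(J)$ over the block.

The indicator of \eqref{eq:ball} is at most the exponential of its right side minus its left side. Capping the eigenvalues only increases this bound. Sum it over $\Lambda^n$, and use \eqref{eq:vol}, \eqref{eq:l1} and \eqref{eq:l2}. The number of sequences that satisfy \eqref{eq:ball} is then at most $e^{ndE}$, where
\[
E=r\kappa+R(T)-w(B)-c(T,\bar B)+(2r+4)\epsilon .
\]
Multiplying by \eqref{eq:collision} cancels $r\kappa$. The remaining exponent is negative for small $\epsilon$, since \eqref{eq:decode} is strict. The error probability therefore tends to zero.

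\subsubsection{Message Rates}
By Fano's inequality, the desired sequences of a cell have conditional entropy $o(n)$ given $Q$ and the observation $Y$ of its BS, which includes the gains. With \eqref{eq:rate}, every $T\subseteq\cS$ satisfies, for large $n$,
\[
I(\xi_T^n;Y\mid\xi_{\cS\setminus T}^n,Q)\ge nd\sum_{i\in T}(R_i-2\epsilon).
\]
Regard $n$ blocks as one use of a memoryless channel. Use $Q$ as a time-sharing variable, and draw independent random codebooks from the conditional input laws. Each BS treats the other cells as noise. The coding theorem for the multiple access channel \cite{EK} then gives every stream $R_i-2\epsilon$ nats per slot used. The codebooks are part of the common randomness, so the power constraint holds.

All fields give the same rates, and together they use a fraction at least $1-\epsilon$ of the slots. Letting $\epsilon\to0$ proves Theorem \ref{thm:ach}.

\subsection{Applications}
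\subsubsection{Proof of Corollary \ref{cor:strong}}
For a point of $\cR(0)$, take $w_j=R(\cS_j)$ in Theorem \ref{thm:ach}. The outer inclusion is Theorem \ref{thm:upper}.

For \eqref{eq:gap}, write $\eta=\eta_{ji}$, and let $X$ and $X'$ be independent unit exponentials. By Jensen's inequality, the first term of \eqref{eq:delta} is at most
\begin{align*}
\E\ln(1+\eta/X)&\le\int_0^1\ln(1+\eta/x)\,dx+\eta\\
&\le\eta\ln(1+1/\eta)+2\eta .
\end{align*}
The second term is at most $\E\ln^+(\eta X'/X)=\ln(1+\eta)\le\eta$.

\subsubsection{Proof of Corollary \ref{cor:decom}}
Log-determinants of principal submatrices of a positive definite matrix are submodular, and the antennas are exchangeable. Hence $C(t,m)$ is concave in each argument. It vanishes when either argument is zero, so
\begin{equation}\label{eq:concave}
C(t,m)\ge\frac{t}{t_0}\,\frac{m}{m_0}\,C(t_0,m_0),\quad t\le t_0,\ m\le m_0 .
\end{equation}
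Give each stream the rate $\rho$, and put $w_a=KN\rho/M$. If $KN\rho\le C(KN,M)$, then for $|T|=t$ and $|B|=b$,
\[
C(t,M-b)+bw_a\ge t\rho\,\frac{M-b}{M}+t\rho\,\frac bM=t\rho ,
\]
which is \eqref{eq:decode}. Condition \eqref{eq:align} holds if $N\rho\le d^{\mathrm{Decom}}(\ln\inr-\gamma)$.

In the downlink, assign $M/K$ antennas of each BS to each of its users, as in \cite{LY}. This gives an IC with $GK$ users, $M/K$ transmit antennas and $N$ receive antennas, to which the same computation applies.

\subsubsection{Proof of Corollary \ref{cor:exact}}
The product of the isolated regions is always an outer bound, since a genie can remove the other cells.

(a) The product is described by \eqref{eq:mac}. Its largest value of $R(\cS_j)+R_i$ is $c(\cS_j)+c(\{i\})$. Both claims follow from Corollary \ref{cor:strong}.

(b) Without knowledge of the direct gains, white inputs are optimal in an isolated cell, by concavity and unitary invariance \cite{Tel}. Its region says that any $k$ users have total rate at most $C(kN,M)$. Each corner arises by summing stream rates at a corner of the polymatroid $R(T)\le C(|T|,M)$. By convexity and symmetry, splitting every user's rate equally among its antennas therefore gives a point of this polymatroid.

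Each stream then has $R_i\le C(N,M)/N$. Take $w_a=C(KN,M)/M$. The hypothesis gives \eqref{eq:align}. By \eqref{eq:concave}, $C(t,M-b)+bw_a\ge C(t,M)$, which gives \eqref{eq:decode}.

(c) Let each user transmit and receive along the singular vectors of its direct matrix. Multiply each transmit vector by an independent shared uniform phase. A mode with squared singular value $\chi_k$ receives the water-filling power $p_k=(p_0-1/\chi_k)^+$, where $p_0$ is the water level and $\chi_1\ge\chi_2\ge\cdots$. Let $m_j$ be the number of active modes of user $j$, and code separately for each value of $(m_1,\dots,m_G)$.

The active modes form a scalar IC that satisfies our assumptions. Modes of one user do not interfere. The other cross gains are $\sqrt{p_k}$ times independent Gaussians that are independent of the direct matrices. Put
\[
r_k(m)=\E[\ln(1+p_k\chi_k)\mid m_j=m].
\]
By (a), all these rates are achievable if
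\[
\ln\inr-\gamma\ge r_k(m)+r_l(m')-\E[\ln p_k\mid m_j=m]
\]
for all $k\le m$ and $l\le m'$. The right side is finite, because $\chi_k$ has a bounded density and an exponential tail. There are finitely many such conditions, and none involves $G$. Averaging over $m_j$ gives the water-filling capacity.

\section{Conclusion}
We extended the two-user theory of strong interference to fading networks with any number of cells. For single antennas, the bounds with one interferer describe the capacity region up to a vanishing gap. For very strong interference, the region is exact above a threshold that does not depend on the number of cells, also with multiple antennas. Both results rest on the fact that a fading cross link can be treated as an algebraic integer of the same logarithmic strength.

We have not determined the capacity for weak cross links or for links of equal strength. For multiple antennas below the thresholds, and for the downlink, we have only inner bounds. The scheme also needs precise knowledge of the cross gains and very long delays, as ergodic IA does.

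\begin{thebibliography}{99}
\bibitem{CJ} V. R. Cadambe and S. A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{LY} T. Liu and C. Yang, ``Genie tree and degrees of freedom of the symmetric MIMO interfering broadcast channel,'' arXiv:1309.6727.
\bibitem{GJ} T. Gou and S. A. Jafar, ``Degrees of freedom of the $K$ user $M\times N$ MIMO interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.
\bibitem{Car} A. B. Carleial, ``A case where interference does not reduce capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 21, 1975.
\bibitem{Sato} H. Sato, ``The capacity of the Gaussian interference channel under strong interference,'' \emph{IEEE Trans. Inf. Theory}, vol. 27, 1981.
\bibitem{HK} T. S. Han and K. Kobayashi, ``A new achievable rate region for the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 27, 1981.
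\bibitem{SSEP} L. Sankar, X. Shang, E. Erkip, and H. V. Poor, ``Ergodic fading interference channels: Sum-capacity and separability,'' arXiv:0906.0744.
\bibitem{SVP} L. Sankar, J. Vondrak, and H. V. Poor, ``$K$-user fading interference channels: The ergodic very strong case,'' arXiv:0910.4874.
\bibitem{SJVJ} S. Sridharan, A. Jafarian, S. Vishwanath, and S. A. Jafar, ``Capacity of symmetric $K$-user Gaussian very strong interference channels,'' in \emph{Proc. IEEE GLOBECOM}, 2008.
\bibitem{OEN} O. Ordentlich, U. Erez, and B. Nazer, ``The approximate sum capacity of the symmetric Gaussian $K$-user interference channel,'' arXiv:1206.0197.
\bibitem{MGMK} A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali, and A. K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{NGJV} B. Nazer, M. Gastpar, S. A. Jafar, and S. Vishwanath, ``Ergodic interference alignment,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
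\bibitem{GeJ} C. Geng and S. A. Jafar, ``On optimal ergodic interference alignment,'' in \emph{Proc. IEEE GLOBECOM}, 2012.
\bibitem{Jafar} S. A. Jafar, ``The ergodic capacity of phase-fading interference networks,'' arXiv:0902.0838.
\bibitem{JWG} S.-W. Jeon, C.-Y. Wang, and M. Gastpar, ``Approximate ergodic capacity of a class of fading 2-user 2-hop networks,'' arXiv:1210.2182.
\bibitem{KM} J. K\"orner and K. Marton, ``How to encode the modulo-two sum of binary sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, 1979.
\bibitem{PSP} A. Padakandla, A. G. Sahebi, and S. S. Pradhan, ``An achievable rate region for the three-user interference channel based on coset codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.
\bibitem{LFPNG} S. H. Lim, C. Feng, A. Pastore, B. Nazer, and M. Gastpar, ``A joint typicality approach to compute--forward,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018.
\bibitem{KOO} W. Kositwattanarerk, S. S. Ong, and F. Oggier, ``Construction A of lattices over number fields and block fading (wiretap) coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
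\bibitem{LCL} S. Lyu, A. Campello, and C. Ling, ``Ring compute-and-forward over block-fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019.
\bibitem{Neu} J. Neukirch, \emph{Algebraic Number Theory}. Springer, 1999, ch. I.
\bibitem{EK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge Univ. Press, 2011, ch. 4 and 6.
\bibitem{Tel} E. Telatar, ``Capacity of multi-antenna Gaussian channels,'' \emph{Eur. Trans. Telecommun.}, vol. 10, 1999.
\end{thebibliography}
\end{document}
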